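\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{On sets meeting almost every line in the same number of points.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent {\footnotesize {\bf Abstract.} We determine the measurable plane sets of $\sigma$-finite length that meet almost every line in exactly $n$ points. Up to a null set, such a set consists of $n$ lines and a purely unrectifiable set. The analogous statement holds in every dimension and codimension. We apply this to the problem of the existence of a Borel two-point set, which we solve negatively for sets of $\sigma$-finite length. More precisely, an analytic $n$-point set must contain a compact purely unrectifiable set of positive Favard length. This extends a theorem of Mauldin. The problem remains open for sets of non-$\sigma$-finite length.}

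\section{Introduction.}

Our references are [F] and [Ma2] for geometric measure theory, and [K] for descriptive set theory. We write $\HH^k$ for the $k$-dimensional Hausdorff measure, and call $\HH^1$ the \emph{length}. A subset of $\R^d$ is \emph{$k$-rectifiable} if countably many $C^1$ submanifolds of dimension $k$ cover it up to an $\HH^k$-null set. It is \emph{purely $k$-unrectifiable} if it meets each such submanifold in an $\HH^k$-null set. We omit $k$ when $k=1$. The \emph{Favard length} of a plane set is the measure of the set of lines meeting it.

\begin{defi} Let $n\geq 2$. A subset of $\R^2$ is an \emph{$n$-point set} if it meets every line in exactly $n$ points.\end{defi}

Mazurkiewicz constructed a two-point set in 1914, using the axiom of choice (see [Maz]), and his method works for every $n\geq 2$. It is a long-standing problem whether an $n$-point set can be Borel (see [B-D-M], and Problem 5.1 in the recent list [Ba]). Miller showed that there is a coanalytic two-point set if $V=L$ (see [Mi]).\bigskip

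\noindent $\bullet$ Two kinds of obstruction are known. The first one is topological. The case $n=2$ comes from [L] and [B-B], the case $n=3$ from [B-D-vM], and the general case from [B-D-M].

\begin{thm} (Larman, Baston-Bostock, Bouhjar-Dijkstra-van Mill, Bouhjar-Dijkstra-Mauldin) No $n$-point set is $F_\sigma$.\end{thm}

The second one is metric, and is the earlier result closest to ours (see [Mau], where extensions to $n$-point sets are also given).

\begin{thm} (Mauldin) No $\HH^1$-measurable two-point set is rectifiable.\end{thm}

Mauldin deduces that there is no analytic two-point set, provided that every purely unrectifiable set of positive length has three collinear points.\bigskip

\noindent $\bullet$ In Theorem 3, the number of points is prescribed on every line. We show that prescribing it on almost every line already determines the rectifiable part of the set completely, and that this is true in all dimensions.

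\begin{thm} Let $1\leq k<d$, $n\geq 1$, and $M\subseteq\R^d$ be $\HH^k$-measurable, of $\sigma$-finite $\HH^k$ measure. The following are equivalent:\smallskip

\noindent (a) Almost every affine $(d-k)$-plane meets $M$ in exactly $n$ points.\smallskip

\noindent (b) There are distinct affine $k$-planes $V_1,\ldots ,V_n$ such that $\HH^k(V_i\setminus M)=0$ for each $i$, and $M\setminus\bigcup_i V_i$ is purely $k$-unrectifiable.\end{thm}

No topological assumption is made on $M$, and nothing is assumed about the exceptional planes. If (b) holds, then some line contains infinitely many points of $M$. This gives the following.

\begin{cor} Let $1\leq k<d$ and $n\geq 1$. No $\HH^k$-measurable subset of $\R^d$ of $\sigma$-finite $\HH^k$ measure meets every affine $(d-k)$-plane in a finite set, and almost every one in exactly $n$ points. In particular, no analytic or coanalytic $n$-point set has $\sigma$-finite length.\end{cor}

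\noindent $\bullet$ For analytic $n$-point sets we have a stronger and local conclusion.

\begin{thm} Let $M$ be an analytic $n$-point set, and $U$ be a nonempty open set of lines. Then there is a compact purely unrectifiable set $P\subseteq M$ such that the set of lines of $U$ meeting $P$ has positive measure.\end{thm}

\noindent {\bf Remarks.} (a) These results do not decide whether there is a Borel two-point set. Theorem 6 reduces a negative answer to finding three collinear points in every compact purely unrectifiable set of positive Favard length. By Besicovitch's projection theorem, such a set has non-$\sigma$-finite length. It can nevertheless meet almost every line in a finite set, as Mattila's example in [Ma1] shows. Our method does not apply to these sets.\bigskip

\noindent (b) Measurability cannot be dropped in Corollary 5. Under the continuum hypothesis, some two-point set is covered by countably many circles (see [C-K-S]).\bigskip

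\noindent $\bullet$ The proofs are arranged as follows.\bigskip

\noindent - In Section 2, we prove two lemmas about a rectifiable plane set with a constant intersection number. The first says that taking the closure adds no point to a typical line. The second says that, away from the closure, the number of points on each side of a cut is constant too.\bigskip

\noindent - In Section 3, we deduce that the set contains its tangent lines, and we prove Theorem 4.\bigskip

\noindent - In Section 4, we prove Theorem 6.

\section{Counting points on one side of a cut.}

We work in the real projective plane $\PP$. A \emph{chart} is a projective identification of the complement of a line with $\R^2$. Rectifiable sets, sets of length zero, density points, tangent lines and null sets of lines do not depend on the chart.\bigskip

In this section we fix $n\geq 1$, a Borel rectifiable set $R\subseteq\PP$, and a nonempty open set $U$ of lines. We assume the following:
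$$\left\{\begin{array}{l}
\mbox{almost every line meets $R$ in at most $n$ points,}\\
\mbox{almost every line of $U$ meets $R$ in exactly $n$ points.}
\end{array}\right.\leqno{(H)}$$
Almost every line misses a given set of length zero. After removing such a set, we may therefore assume that $R$ is a countable disjoint union of Borel sets $R_j$, where $R_j$ is contained in a $C^1$ arc $\Gamma_j$ and each point of $R_j$ is a density point of $R_j$ in $\Gamma_j$.\bigskip

\noindent {\bf Notation.} If $p\in R_j$, then we set $\Gamma_p:=\Gamma_j$, and $t(p)$ is the tangent line to $\Gamma_p$ at $p$. Let $K$ be the closure of $R$ in $\PP$. Every neighborhood of a point of $K$ meets $R$ in a set of positive length. A line $\ell$ is \emph{regular} if $\ell\in U$, $|R\cap\ell|=n$, and $\ell\not= t(p)$ for each $p\in R\cap\ell$.\bigskip

\noindent $\bullet$ Suppose that a chart is given. Let $\mu$ be the Euclidean length on the part of $R$ in the chart, and $\ell_{a,b}$ be the line $y=ax+b$. Let $N_-(a,b)$ (resp., $N_+(a,b)$) be the number of points $(x,y)\in R\cap\ell_{a,b}$ with $x<0$ (resp., $x>0$). If $(\tau_1,\tau_2)$ is a unit vector along $t(p)$, then we put
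$$w(p,a):=|\tau_2-a\tau_1|.$$
This function of $a$ is $1$-Lipschitz and has at most one zero. The area formula for the maps $p=(x,y)\mapsto y-ax$ on the arcs $\Gamma_j$ gives, for each Borel function $g\geq 0$,
\begin{equation}
\iint\sum_{p\in R\cap\ell_{a,b}\cap\R^2}g(p,a,b)\,da\,db=\iint g(p,a,y-ax)\,w(p,a)\,da\,d\mu(p).
\end{equation}
Consider next the map sending two points $p,p'$ to the parameters $(a,b)$ of the line through them. We have $dy-a\,dx=x\,da+db$, and similarly at $p'$. So the area formula on products of two arcs gives the classical two-point version of (1):
\begin{equation}
\iint\psi\, N_-N_+\,da\,db=\iint_{x<0<x'}\psi(a,b)\,\frac{w(p,a)\,w(p',a)}{x'-x}\,d\mu(p)\,d\mu(p').
\end{equation}
$\bullet$ We will use the following consequences of (1) and $(H)$.\bigskip

\noindent (i) The measure $\mu$ gives mass $O(n\rho)$ to each disc of radius $\rho$, since $\int_0^1w(p,a)\,da$ is bounded below by a positive absolute constant.\smallskip

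\noindent (ii) Almost every line of $U$ is regular (take for $g$ the indicator function of $\{w=0\}$).\smallskip

\noindent (iii) If $Z$ is a null set of lines, then for almost every $p\in R$, almost every line through $p$ is outside $Z$.\smallskip

\noindent (iv) If $q\in K\cap\ell$ and $O$ is a neighborhood of $q$, then each neighborhood of $\ell$ contains a set of positive measure of lines meeting $R\cap O$.\bigskip

The first lemma is a density argument in the manner of Steinhaus. Measure arguments of this kind have been used for two-point sets before (see [D-vM] and [Mau]).

\begin{lem} If $\ell$ is regular, then $K\cap\ell=R\cap\ell$.\end{lem}

\noindent {\bf Proof.} Let $p_1,\ldots ,p_n$ be the points of $R\cap\ell$, and suppose that $z$ is another point of $K\cap\ell$. Choose a chart containing these $n+1$ points, in which $\ell$ is the $x$-axis. For $z'$ near $z$ and $p$ near some $p_i$, let $s_{z'}(p)$ be the slope of the line through $z'$ and $p$.\bigskip

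As $t(p_i)\not=\ell$, there are pairwise disjoint compact subarcs $\gamma_i$ of $\Gamma_{p_i}$, not containing $z$, such that $s_z$ is a $C^1$ diffeomorphism from $\gamma_i$ onto a neighborhood of $0=s_z(p_i)$. Each $p_i$ is a density point. So we can fix $r>0$ such that, for $z'=z$ and each $i$,
\begin{equation}
\big|s_{z'}[R\cap\gamma_i]\cap [-r,r]\big|>2r\Big(1-\frac{1}{2n}\Big).
\end{equation}
When $z'$ tends to $z$, $s_{z'}$ tends to $s_z$ in $C^1(\gamma_i)$. By the change of variables formula, (3) holds for all $z'$ in some neighborhood $O$ of $z$ disjoint from the arcs $\gamma_i$. The $n$ sets in (3) then have an intersection of positive measure. Thus, for each $z'\in R\cap O$, a set of positive measure of lines through $z'$ meet $R$ in at least $n+1$ points. As $R\cap O$ has positive length, this contradicts $(H)$ and (iii).\hfill{$\square$}\bigskip

The next lemma is the main step. At small scales, $N_-$ and $N_+$ can only oscillate in disjoint cones of frequencies. As their sum is constant, neither of them oscillates. This is the mechanism of compensated compactness, due to Murat and Tartar (see [T]). We conclude as in the proof that an integer-valued function of vanishing mean oscillation is constant (see [Br-N]).

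\begin{lem} Fix a chart and a connected open set $W\subseteq\R^2$. Assume that, for each $(a,b)\in W$, the line $\ell_{a,b}$ is in $U$, and that neither $(0,b)$ nor the point at infinity of $\ell_{a,b}$ is in $K$. Then $N_-$ is almost everywhere constant on $W$.\end{lem}

\noindent {\bf Proof.} Fix $(a,b)\in W$ with $\mu(\ell_{a,b})=0$. As $K$ is compact, there are $0<c<C$ and a compact set $Q\subseteq\{c\leq |x|\leq C\}$ such that $K\cap\ell\subseteq Q$ for each line $\ell$ close to $\ell_{a,b}$.\bigskip

\noindent {\bf Claim.} {\it Let $(a_j,b_j)\rightarrow (a,b)$ and $0<r_j\rightarrow 0$. Then a subsequence of the functions
$$u_j(\alpha,\beta):=N_-(a_j+r_j\alpha,\,b_j+r_j\beta)$$
converges in $L^2_{\rm loc}(\R^2)$ to an integer constant.}\bigskip

We define $v_j$ in the same way from $N_+$. On any given compact set, we have $u_j+v_j=n$ almost everywhere if $j$ is large. Passing to a subsequence, we may assume that $u_j$ converges weak$^*$ in $L^\infty$ to some function $u$. Then $v_j$ converges weak$^*$ to $n-u$.\bigskip

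\noindent $\bullet$ We first represent $u$ by a measure. Let $\nu_j$ be the image of the measure $r_j^{-1}w(p,a_j)\,d\mu|_Q(p)$ under the map
$$(x,y)\mapsto (x,Y),\qquad Y:=(y-a_jx-b_j)/r_j.$$
As $\mu(\ell_{a,b})=0$, we have, for each $L>0$,
\begin{equation}
\mu\big(\{(x,y)\in Q:|y-a_jx-b_j|\leq Lr_j\}\big)\rightarrow 0.
\end{equation}
For $\varphi\in C_c(\R^2)$, we put $\varphi^*(x,Y):=\int\varphi(\alpha,Y-\alpha x)\,d\alpha$. By (1), for large $j$,
$$\int\varphi\, u_j=\frac{1}{r_j}\int_{Q\cap\{x<0\}}\int\varphi(\alpha,Y-\alpha x)\,w(p,a_j+r_j\alpha)\,d\alpha\,d\mu(p).$$
Only bounded values of $\alpha$ and $Y$ contribute, and $|w(p,a_j+r_j\alpha)-w(p,a_j)|\leq r_j|\alpha|$. So (4) gives
\begin{equation}
\int\varphi\, u_j=\int_{x<0}\varphi^*\,d\nu_j+o(1),\quad\mbox{and similarly}\quad\int\varphi\, v_j=\int_{x>0}\varphi^*\,d\nu_j+o(1).
\end{equation}
Take $\varphi\geq 0$ equal to $1$ on $[0,1]\times [-L-C,L+C]$, with integral at most $3(L+C)$. Then $\varphi^*\geq 1$ on $[-C,C]\times [-L,L]$, so that $\limsup_j\nu_j(\{|Y|\leq L\})\leq 3n(L+C)$. We may therefore assume that $\nu_j$ converges vaguely to a measure $\nu$. It is carried by $\{c\leq |x|\leq C\}$, and $\nu(\{|Y|<L\})\leq 3n(L+C)$. From (5) we get
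\begin{equation}
\int\varphi\, u=\int_{x<0}\varphi^*\,d\nu,\qquad\int\varphi\,(n-u)=\int_{x>0}\varphi^*\,d\nu.
\end{equation}
By the growth bound on $\nu$ and dominated convergence, (6) also holds for Schwartz functions $\varphi$.\bigskip

\noindent $\bullet$ Let us show that $u$ is constant. The Fourier transform of $\varphi^*(x,\cdot)$ is $\eta\mapsto\widehat\varphi(\eta x,\eta)$. Consider the closed symmetric cones
$$\Sigma_\pm:=\{(\eta x,\eta):\eta\in\R,\ c\leq\pm x\leq C\}.$$
By (6), the distribution $\widehat u$ is supported in $\Sigma_-$, and $\widehat{n-u}$ is supported in $\Sigma_+$. These cones meet only at the origin, and $\widehat u+\widehat{n-u}$ is supported at the origin. So $\widehat u$ is supported at the origin, and $u$ is a polynomial. As it is bounded, it is a constant $m$.\bigskip

\noindent $\bullet$ We now compute the weak limit of $u_jv_j$. Fix $\varphi\in C_c(\R^2)$. For $P=(x,Y)$ and $P'=(x',Y')$ with $-C\leq x\leq -c$ and $c\leq x'\leq C$, we put
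$$\Phi(P,P'):=\frac{\varphi(\alpha,\beta)}{x'-x},\quad\mbox{where}\quad Y=\alpha x+\beta\ \mbox{ and }\ Y'=\alpha x'+\beta.$$
This function is continuous with compact support. We apply (2), and replace $a_j+r_j\alpha$ with $a_j$ in both factors $w$. The error tends to $0$, by (4) and the local boundedness of $(\nu_j)$. Thus
$$\int\varphi\, u_jv_j=\iint_{x<0<x'}\Phi\,d\nu_j\,d\nu_j+o(1)\ \longrightarrow\ \iint_{x<0<x'}\Phi\,d\nu\,d\nu.$$
To identify this limit, let $\rho_\delta\geq 0$ be continuous, supported in $[-\delta,\delta]$, with integral $1$. The function
$$(\alpha,\beta)\mapsto\int_{x<0}\rho_\delta(Y-\alpha x-\beta)\,d\nu(x,Y)$$
is continuous. By (6) it is equal to $m$ as a distribution, hence everywhere. The same integral over $\{x>0\}$ is equal to $n-m$. Multiplying these two identities, we obtain
$$m(n-m)\!\int\!\varphi=\iint_{x<0<x'}\!\Big[\iint\varphi(\alpha,\beta)\rho_\delta(Y-\alpha x-\beta)\rho_\delta(Y'-\alpha x'-\beta)\,d\alpha\,d\beta\Big]d\nu\,d\nu.$$
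As $\delta$ tends to $0$, the bracket tends uniformly to $\Phi$, with supports in a fixed compact set. So $u_jv_j$ tends weak$^*$ to $m(n-m)$.\bigskip

\noindent $\bullet$ On any given compact set and for large $j$, we have almost everywhere
$$(u_j-m)^2=-u_jv_j+(n-2m)u_j+m^2.$$
The right-hand side tends weak$^*$ to $-m(n-m)+(n-2m)m+m^2=0$. Therefore $u_j$ tends to $m$ in $L^2_{\rm loc}$. As the $u_j$'s are integer-valued, $m$ is an integer.\hfill{$\diamond$}\bigskip

All squares below have sides parallel to the axes. By the Claim, there is an open square $V$ centered at $(a,b)$ such that the mean of $N_-$ over any square contained in $V$ is within $1/4$ of an integer. These squares form a connected family, on which the mean is continuous. So the integer is always the same. By the Lebesgue differentiation theorem, $N_-$ is almost everywhere constant on $V$.\bigskip

By (i), only countably many lines have positive $\mu$-measure. So $N_-$ is almost everywhere constant near each point of $W$ outside a countable set $E$. As $W\setminus E$ is connected, the constant does not depend on the point.\hfill{$\square$}

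\section{The sets with a constant intersection number.}

We start with rectifiable subsets of the plane. The idea is to cut the set at a typical point $p$, and to compute the jump of $N_-$ across the pencil of lines through $p$. This jump changes sign at the tangent line, which Lemma 8 forbids unless the tangent line is contained in $K$.

\begin{prop} Let $R\subseteq\R^2$ be a Borel rectifiable set meeting almost every line in exactly $n$ points. Then $R$ is the union of $n$ lines, up to a set of length zero.\end{prop}

\noindent {\bf Proof.} We apply Section 2, $U$ being the set of all lines. By (ii) and (iii), almost every $p\in R$ is such that almost every line through $p$ is regular. Fix such a point $p$, and suppose that there is $z\in t(p)\setminus K$.\bigskip

\noindent $\bullet$ Choose a chart in which $p$ is the origin, $t(p)$ is the $x$-axis, $z$ is at infinity, and the $y$-axis is a regular line. By Lemma 7, $K$ meets the $y$-axis in a finite set. So there is $\varepsilon>0$ such that Lemma 8 applies to the two rectangles
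$$W^\pm:=\{(a,b):|a|<\varepsilon,\ 0<\pm b<\varepsilon\}.$$
Let $m^\pm$ be the value that $N_-$ takes almost everywhere on $W^\pm$.\bigskip

\noindent $\bullet$ Let $0<|a|<\varepsilon$ be such that $\ell_{a,0}$ is regular. Its point at infinity is not in $K$. So it meets $R$ in $p$ and in $n-1$ points with $x\not= 0$. Let $h$ be the number of these points with $x<0$.\bigskip

Fix $q\in R\cap\ell_{a,0}$. For $a'$ near $a$, the map $(x,y)\mapsto y-a'x$ is bi-Lipschitz on a fixed neighborhood of $q$ in $\Gamma_q$, with uniform constants. So if $r$ is small, $|a'-a|\leq r$ and $|b|\leq r$, then $\ell_{a',b}$ meets $\Gamma_q$ at a point within $O(r)$ of $q$. As $q$ is a density point, this point is in $R$ for all such $(a',b)$ outside a set of area $o(r^2)$. For $q=p$, its abscissa has the sign of $-b/a$, because $\Gamma_p$ is tangent to the $x$-axis at the origin.\bigskip

For almost every $(a',b)$ outside these exceptional sets, we have found all $n$ points of $R\cap\ell_{a',b}$. It follows that
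$$(m^+,m^-)=(h+1,h)\ \mbox{ if }a>0,\qquad (m^+,m^-)=(h,h+1)\ \mbox{ if }a<0.$$
Thus $m^+-m^-$ is the sign of $a$. But we can choose $a$ of either sign, which is a contradiction.\bigskip

\noindent $\bullet$ We have shown that $t(p)\subseteq K$ for almost every $p\in R$. By Lemma 7, almost every line meets $K$ in exactly $n$ points, all of them in $R$. So $K$ contains at most $n$ lines, and almost every point of each of them is in $R$. Therefore $R$ is the union of these lines, up to a set of length zero, and their number must be $n$.\hfill{$\square$}\bigskip

The general case follows by projecting and slicing.

\begin{prop} Let $1\leq k<d$, and $R\subseteq\R^d$ be a Borel $k$-rectifiable set meeting almost every affine $(d-k)$-plane in exactly $n$ points. Then $R$ is the union of $n$ affine $k$-planes, up to an $\HH^k$-null set.\end{prop}

\noindent {\bf Proof.} We may assume that $R$ is a countable disjoint union of Borel subsets of $C^1$ submanifolds of dimension $k$. Let $T_x$ be the tangent vector space at $x\in R$ to the corresponding submanifold.\bigskip

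\noindent {\bf Case 1.} $k=1$.\bigskip

By Proposition 9, we may assume that $d\geq 3$. Consider linear maps $\pi=(\xi,\eta):\R^d\rightarrow\R^2$. The maps vanishing at a given nonzero vector form a subspace of codimension $2$. So for fixed $x\in R$, the maps vanishing at $x'-x$ for some $x'\in R\setminus\{x\}$ form a set of Hausdorff dimension at most $2d-1$, which is null. By Fubini's theorem, almost every $\pi$ has the following two properties.\bigskip

\noindent - There is a conull Borel set $R'\subseteq R$ such that $\pi$ is one-to-one on $R'$, and on $T_x$ for each $x\in R'$.\smallskip

\noindent - For almost every $(a,b)$, the hyperplane $\{\eta=a\xi+b\}$ meets $R$ in exactly $n$ points.\bigskip

We call such a map \emph{good}. If $\pi$ is good, then Proposition 9 applies to $\pi[R']$, which is therefore a union of $n$ lines up to a null set. Moreover, the preimage in $R'$ of a set of length zero has length zero, by the area formula.\bigskip

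Choose a basis $\xi,\eta_1,\ldots ,\eta_{d-1}$ of the dual of $\R^d$ such that each $(\xi,\eta_i)$ is good and $\xi$ is nonzero on $T_x$ for almost every $x$. Then none of the lines obtained above is vertical. So almost all of $R$ is covered by finitely many sets of the form $\bigcap_i\{\eta_i=a_i\xi+b_i\}$, which are lines. Finally, choose a good map sending these lines onto distinct lines of $\R^2$. It shows that $R$ is null or conull in each of them, and exactly $n$ of them must be of the second kind.\bigskip

\noindent {\bf Case 2.} $k\geq 2$.\bigskip

For almost every linear map $L:\R^d\rightarrow\R^{k-1}$, the restriction of $L$ to $T_x$ is onto for almost every $x\in R$. By the coarea formula (see 3.2.22 in [F]), for almost every $c$ the slice $R\cap L^{-1}(c)$ is then rectifiable, with tangent direction $T_x\cap\ker L$ at almost every point $x$. By Fubini's theorem, for almost every $(L,c)$ this slice meets almost every hyperplane of $L^{-1}(c)$ in exactly $n$ points. Case 1 shows that
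\begin{equation}
\HH^1\big((x+(T_x\cap\ker L))\setminus R\big)=0
\end{equation}
for almost every point $x$ of such a slice. By the coarea formula again, for almost every $L$, (7) holds for $\HH^k$-almost every $x\in R$.\bigskip

The set of pairs $(x,L)$ satisfying (7) is Borel. So for almost every $x$, (7) holds for almost every $L$. Using polar coordinates in $T_x$, we get $\HH^k((x+T_x)\setminus R)=0$. Now almost every $(d-k)$-plane meets finitely many given distinct $k$-planes in as many distinct points. So at most $n$ planes $x+T_x$ arise in this way. They cover almost all of $R$, and their number is therefore $n$.\hfill{$\square$}\bigskip

\noindent {\bf Proof of Theorem 4.} The Besicovitch-Federer projection theorem says that a measurable purely $k$-unrectifiable set of finite $\HH^k$ measure has a null orthogonal projection on almost every $k$-plane (see 18.1 in [Ma2]). So almost every affine $(d-k)$-plane misses such a set, and this remains true for sets of $\sigma$-finite measure. This shows that (b) implies (a).\bigskip

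Assume now (a). We can write $M=R\cup P$, where $R$ is Borel and $k$-rectifiable, and $P$ is measurable and purely $k$-unrectifiable (see 15.6 in [Ma2]). As almost every $(d-k)$-plane misses $P$, Proposition 10 applies to $R$, and gives (b).\hfill{$\square$}

\section{The unrectifiable part of an analytic $n$-point set.}

As in Larman's approach to Theorem 2, we will reach a contradiction by finding arcs in the set. We use the following special case of the Structure Theorem of [B-D], which has $n-1$ continua instead of $n$ arcs. For $n=2$ and $n=3$, it also follows from the fact that these sets contain no arc (see [L] and [B-D-vM]).

\begin{thm} (Bouhjar-Dijkstra) Let $\ell$ be a line. An $n$-point set cannot contain $n$ pairwise disjoint arcs, each having points on both sides of $\ell$.\end{thm}

\noindent {\bf Proof of Theorem 6.} By (1), a Borel rectifiable subset of $M$ has length $O(n\rho)$ in each disc of radius $\rho$. So the supremum of $\int_Re^{-|p|}\,d\HH^1(p)$ over the Borel rectifiable sets $R\subseteq M$ is finite. It is attained by some $R$, as this family is closed under countable unions. The set $M\setminus R$ is analytic, hence measurable, and it is purely unrectifiable by the choice of $R$.\bigskip

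Let $Z$ be the analytic set of lines of $U$ meeting $M\setminus R$. Suppose first that $Z$ has positive measure. By the Jankov-von Neumann theorem (see 18.1 in [K]), there is a measurable map $f$ on $Z$ with $f(\ell)\in\ell\cap M\setminus R$. By Lusin's theorem, $f$ is continuous on some compact set $Z_0\subseteq Z$ of positive measure. Then $P:=f[Z_0]$ is as desired.\bigskip

So we suppose that $Z$ is null, and look for a contradiction. Now $(H)$ holds, and we use the notation of Section 2.\bigskip

\noindent {\bf Claim.} {\it Each line $\ell\in U$ meets $K$ in at most $n$ points.}\bigskip

Note first that $K\cap\ell$ contains no segment. Otherwise, the lines of $U$ crossing the interior of this segment would form a nonempty open set, and almost all of them would cross it at a point of $R$, by Lemma 7. The set $M\cap\ell$ would then be infinite.\bigskip

Let $q_1,\ldots ,q_m$ be distinct points of $K\cap\ell$. Choose a chart in which $\ell$ is the $x$-axis and its point at infinity is not in $K$. As $\ell\setminus K$ is dense in $\ell$, there are $x_0<\ldots <x_m$ such that $(x_i,0)\notin K$ and each strip $S_i:=\{x_{i-1}<x<x_i\}$ contains one of the $m$ points. We apply Lemma 8 with the vertical axis moved to each of the lines $x=x_i$. This gives an open square $W$ centered at $(0,0)$ on which each function $|R\cap S_i\cap\ell_{a,b}|$ is almost everywhere constant. By (iv), these constants are at least $1$. Therefore $m\leq n$.\hfill{$\diamond$}\bigskip

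\noindent $\bullet$ Now let $\ell$ be a regular line. We carry out the construction in the proof of the Claim for its $n$ points. We shrink $W$ so that its lines meet $K$ only in a bounded part of the chart, and not on the lines $x=x_i$. Almost every line of $W$ meets $K\cap S_i$, and so every line of $W$ does, by compactness. By the Claim, each line of $W$ meets $K$ in exactly $n$ points, one in each strip.\bigskip

For $|b|\leq\varepsilon$, let $(g_i(b),b)$ be the point of $K\cap S_i$ on $\ell_{0,b}$, and let $\gamma_i$ be the set of these points. We choose $\varepsilon>0$ so small that each line of slope at most $\varepsilon$ in absolute value which meets some $\gamma_i$ is in $W$. Such a line meets $\gamma_i$ only once. So $g_i$ is $1/\varepsilon$-Lipschitz, and $\gamma_i$ is a rectifiable arc. By Lemma 7, almost every line of $W$ misses $\gamma_i\setminus R$. Formula (1), applied to this rectifiable set, shows that it has length zero.\bigskip

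\noindent $\bullet$ Let $|b|<\varepsilon$, and suppose that there is $z\in M\cap\ell_{0,b}\setminus K$. The lines through $z$ close to $\ell_{0,b}$ meet all the arcs $\gamma_i$. The central projection from $z$ is smooth near these arcs, so almost all of these lines miss $\bigcup_i\gamma_i\setminus R$. This gives a line with $n+1$ points of $M$, which is impossible.\bigskip

Thus $M\cap\ell_{0,b}\subseteq K\cap\ell_{0,b}$. For small $b$, $\ell_{0,b}$ is a line of the original plane, so both sets have $n$ points and they are equal. Therefore $M$ contains a subarc of each $\gamma_i$ crossing $\ell$. This contradicts Theorem 11.\hfill{$\square$}

\section{References.}

\noindent [Ba]\ \ G. Barmpalias, S. Gao, J. He, T. Kihara, A. Nies, T. Slaman, C.-M. Tran, D. Turetsky, P. Welch, L. Yu and H. Zhang, {\it Open problems in mathematical logic,} arXiv:2608.26628 (2026)

\noindent [B-B]\ \ V. J. Baston and F. A. Bostock, {\it On a theorem of Larman,} J. London Math. Soc. (2) 5 (1972), 715-718

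\noindent [B-D]\ \ K. Bouhjar and J. J. Dijkstra, {\it On the structure of $n$-point sets,} Israel J. Math. 137 (2003), 321-354

\noindent [B-D-M]\ \ K. Bouhjar, J. J. Dijkstra and R. D. Mauldin, {\it No $n$-point set is $\sigma$-compact,} Proc. Amer. Math. Soc. 129 (2001), 621-622

\noindent [B-D-vM]\ \ K. Bouhjar, J. J. Dijkstra and J. van Mill, {\it Three-point sets,} Topology Appl. 112 (2001), 215-227

\noindent [Br-N]\ \ H. Brezis and L. Nirenberg, {\it Degree theory and BMO. I. Compact manifolds without boundaries,} Selecta Math. 1 (1995), 197-263

\noindent [C-K-S]\ \ B. Chad, R. Knight and R. Suabedissen, {\it Set-theoretic constructions of two-point sets,} Fund. Math. 203 (2009), 179-189

\noindent [D-vM]\ \ J. J. Dijkstra and J. van Mill, {\it Two point set extensions---a counterexample,} Proc. Amer. Math. Soc. 125 (1997), 2501-2502

\noindent [F]\ \ H. Federer, {\it Geometric Measure Theory,} Springer-Verlag, 1969

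\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [L]\ \ D. G. Larman, {\it A problem of incidence,} J. London Math. Soc. 43 (1968), 407-409

\noindent [Ma1]\ \ P. Mattila, {\it An example illustrating integralgeometric measures,} Amer. J. Math. 108 (1986), 693-702

\noindent [Ma2]\ \ P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces,} Cambridge University Press, 1995

\noindent [Mau]\ \ R. D. Mauldin, {\it On sets which meet each line in exactly two points,} Bull. London Math. Soc. 30 (1998), 397-403

\noindent [Maz]\ \ S. Mazurkiewicz, {\it Sur un ensemble plan qui a avec chaque droite deux et seulement deux points communs,} C. R. Soc. Sci. Varsovie 7 (1914), 382-384

\noindent [Mi]\ \ A. W. Miller, {\it Infinite combinatorics and definability,} Ann. Pure Appl. Logic 41 (1989), 179-203

\noindent [T]\ \ L. Tartar, {\it Compensated compactness and applications to partial differential equations,} in Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136-212

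\end{document}
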